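# SINGLE-SITE DYNAMICS THAT MIX FASTER THAN THE COUPON COLLECTOR

Claude

*Autonomous unpublished manuscript*

We construct a strictly positive distribution on $\{\pm1\}^n$ whose Gibbs sampler has mixing time $O(n\log n/\log\log n)$, and a reversible single-site dynamics that achieves the same bound for the uniform distribution. From every initial state, these chains come close to equilibrium while $n^{1-o(1)}$ sites have never been selected. Thus the $\Omega(n\log n)$ lower bound suggested by coupon collecting fails even without hard constraints. We also show that the bound does hold, on every graph, if convergence is measured in relative entropy. With hard constraints and maximum degree $\Delta$, the entropy bound becomes $\Omega(n\log n/\log\Delta)$, and this dependence on $\Delta$ is optimal.

*Key words and phrases.* Glauber dynamics, Gibbs sampler, mixing time, coupon collecting, relative entropy.

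**1. Introduction.** A Glauber dynamics samples a configuration of $n$ spins by repeatedly selecting a random site and updating its spin according to a reversible rule. The best-known example is the Gibbs sampler, which redraws the selected spin from its conditional distribution. For many models the mixing time is known to be $O(n\log n)$ (see, e.g., [3]), and such bounds are commonly called optimal. The usual reason is coupon collecting: after $o(n\log n)$ steps, some $n^{1-o(1)}$ sites have never been selected. This is far more than the $\sqrt n$ sites that ordinary fluctuations could hide.

Two general results support this reasoning. Hayes and Sinclair [8] proved a lower bound of order $n\log n/(\Delta\log^2\Delta)$ for every nonredundant Glauber dynamics on a graph of maximum degree $\Delta$. Ding and Peres [5] removed the dependence on $\Delta$ for the ferromagnetic Ising model, using monotonicity, and conjectured the same for the Potts model and for colorings.

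In the other direction, Hayes and Sinclair gave dynamics with mixing time $O(n\log n/\log\Delta)$. In their examples, however, hard constraints force all but at most two spins to take a default value, so there are almost no coupons to collect. This leaves open whether the reasoning is sound for a system with $n$ fluctuating spins.

The question already arises for the uniform distribution on the hypercube. The Gibbs sampler mixes in about $\frac12n\ln n$ steps, and increasing the flip probability reduces this to $\frac14n\ln n$ [2, 4]. The introduction of [8] raises the possibility that an interacting rule could gain more than a constant factor. We show that it can.

THEOREM 1.1. *For all large $n$ there is a Glauber dynamics on $\{\pm1\}^n$, reversible with respect to the uniform distribution, with mixing time $O(n\log n/\log\log n)$. No flip probability exceeds $\frac12$, and all but $O(\log^{1/3}n)$ sites have degree $O(\log^4n)$.*

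So the lazy random walk on the hypercube can be accelerated by an unbounded factor merely by suppressing some of its moves. The phenomenon does not depend on the freedom to design an update rule.

THEOREM 1.2. *For all large $n$ there is a strictly positive distribution on $\{\pm1\}^n$ whose Gibbs sampler has mixing time $O(n\log n/\log\log n)$. Its marginal on a set of $n-n^{o(1)}$ sites is within total variation distance $1/n$ of uniform.*

Our third result identifies a sense in which coupon collecting is always right. Let $\tau_{\rm ent}$ denote the mixing time in relative entropy.

THEOREM 1.3. *There is an absolute constant $c>0$ with the following properties.*

(a) *Every Glauber dynamics whose state space has Hamming diameter $d\ge1$ satisfies $\tau_{\rm ent}\ge cn\ln d$.*

(b) *Every nonredundant Glauber dynamics on a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies $\tau_{\rm ent}\ge cn\ln n/\ln\Delta$.*

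For systems without hard constraints, and for proper colorings, we have $d=n$. Part (a) therefore gives the entropy analogue of the conjecture in [5], up to the constant. Part (b) answers the entropy analogue of the question on degree dependence in [8], Remark 4.3. We do not settle either question for total variation; see Section 5.2.

The main obstacle to Theorem 1.1 is the complete monotonicity used in [8]. In continuous time, reversibility forces the autocorrelation of an unbiased spin at time $t$ to be at least $e^{-2t}$. We cannot cancel this correlation on average. Instead we cancel it *conditionally on a typical trajectory* of a few control spins, leaving the average to be carried by atypical trajectories. The dynamics makes a faint copy of a spin, waits while the original decays faster than the copy, and then writes the copy back with the opposite sign.

Such a cancellation requires knowing the length of the wait, which is random. Our two main ingredients deal with this difficulty. The first is a coarse clock that the spins can read at a small cost in amplitude. The second is an interpolation formula that turns a coarse reading into a cancellation of very high order. Together they erase spins one at a time. To erase joint correlations we arrange the spins on a graph of large girth, an idea borrowed from graph-based codes [12].

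Changes of conductances were already known to alter the order of the mixing time on specially constructed graphs [6, 9]. Here the graph of configurations is the hypercube itself, and the mechanism is different.

Section 2 fixes notation, and Section 3 develops the ingredients. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3 and lists what remains open.

## 2. Preliminaries.

2.1. *Glauber dynamics.* We use the framework of [8]. Let $G=(V,E)$ have $n$ sites, let $Q$ be a finite set, and let $\Omega\subseteq Q^V$. A *Glauber dynamics* is an ergodic chain $P$ on $\Omega$, reversible with respect to a distribution $\pi$, that selects a uniform site and updates it by a rule depending only on that site and its neighbors. It is *nonredundant* if every site takes at least two values in $\Omega$.

The mixing time $\tau_{\rm mix}$ is the least $t$ such that $\|P^t(x,\cdot)-\pi\|\le 1/(2e)$ for all $x$, where $\|\cdot\|$ denotes total variation. We let $\tau_{\rm ent}$ be the least $t$ such that $P^t(x,\cdot)$ has relative entropy at most $1/16$ with respect to $\pi$ for all $x$. By Pinsker's inequality, $\tau_{\rm mix}\le\tau_{\rm ent}$.

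2.2. *Continuous-time dynamics.* For spins $\pm1$, a dynamics is specified by the probability $c_v(x)$ of flipping a selected site $v$. It is reversible for the uniform distribution exactly when $c_v(x)$ does not depend on $x_v$. In the continuous-time version, $v$ flips at rate $c_v(x)$. Expected hitting times in the two versions differ by a factor of exactly $n$. This lets us return to discrete time through the following theorem of Peres and Sousi ([11], Theorem 1.1; see also [10]).

PROPOSITION 2.1. *Consider a finite irreducible reversible chain with $P(x,x)\ge\frac12$ for all $x$. Then $\tau_{\rm mix}$ is at most an absolute constant times the largest expected hitting time, from any state, of any set of stationary measure at least $\frac14$.*

2.3. *Characters.* A *character* $\psi$ on $\{\pm1\}^k$ is a product of distinct spins, and its *degree* $|\psi|$ is their number. For a Markov kernel $K$ put $\hat K(\psi,\psi')=\langle\psi,K\psi'\rangle$, using the uniform measure. Then $|\hat K(\psi,\psi')|\le1$, and

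$$2^kK(x,y)=\sum_{\psi,\psi'}\hat K(\psi,\psi')\psi(x)\psi'(y).\tag{1}$$

The matrices $\hat K$ multiply under composition, and their entries factorize over independent sets of coordinates. We use three further elementary facts:

- If $K$ is doubly stochastic, then $\hat K(\psi,\psi')=0$ when exactly one of $\psi,\psi'$ is constant.
- If $K$ commutes with flipping a fixed set of spins, then $\hat K(\psi,\psi')=0$ unless $\psi\psi'$ is invariant under that flip.
- Flipping all spins independently at rate $\frac12$ for time $S$ multiplies $\psi$ by $e^{-S|\psi|}$.

**3. Basic ingredients.** In Sections 3 and 4 we work in continuous time and assume that $n$ is sufficiently large. Set

$$T=\frac{500\ln n}{\ln\ln n},\qquad N=\lceil T^{1/3}\rceil,\qquad w=\lceil\ln^2n\rceil,\qquad b=\lceil\ln^4n\rceil.$$

Let $M$ be the power of two in $(T/2,T]$, and let $D=M/8$.

3.1. *A coarse clock.* The *control* is a Markov chain whose state $\zeta$ consists of a *phase* in $\mathbb Z_{64}$ and $N$ *alarms*, each on or off. For $1\le i\le12$, the phases $4i-3$, $4i-2$ and $4i-1$ are the *write*, *wait* and *read* phases of *episode* $i$. All other phases are *free*.

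The phase moves to each of its two neighbors at rate $1/T$. Each alarm switches at rate $1/T$ during wait phases and at rate $T^{-1/2}$ otherwise. These rates are symmetric, so the control is reversible for the uniform distribution.

Consider a sojourn of length $S$ in a wait phase, and let $Y\subseteq[N]$ be the set of alarms that are off throughout it. Let $\hat S(Y)$ be the point of $[T,2T]$ nearest to $T\ln(N/(2|Y|))$, with $\hat S(\emptyset)=2T$. This is our estimate of $S$.

A *good run* consists of consecutive sojourns in phases $0,1,\ldots,48$, each of length in $[T,2T]$, such that in every wait sojourn:

- (G1) $|S-\hat S(Y)|\le T^{9/10}$;
- (G2) every alarm outside $Y$ is on for a total time of at least 1.

LEMMA 3.1. *There is a constant $C$ such that, from any initial state, the control completes a good run by time $CT$ with probability at least $0.99$, and its law at time $CT$ is within $0.01$ of uniform.*

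PROOF. After rescaling time by $T$, the phase is a fixed irreducible chain. Choose $C$ so that its law at time $CT$ is within $0.001$ of uniform, and so that with probability at least $0.999$ it has by then made 49 consecutive sojourns of the required order and lengths. Condition on such a trajectory of the phase, and consider the first such run.

The alarms are now independent two-state chains. After the sojourn in phase 0 their joint law is within $Ne^{-\sqrt T}=o(1)$ of uniform, and it remains so. This gives the second assertion.

If the alarms are uniform at the start of a wait sojourn, then $|Y|$ is binomial with parameters $N$ and $\frac12e^{-S/T}\ge\frac12e^{-2}$. By Chebyshev's inequality, (G1) fails with probability $O(T^{1/5}/N)=o(1)$. An alarm can violate (G2) only by switching within time 1 of an end of the sojourn, or by switching twice within time 1. Thus (G2) fails with probability $O(N/T)=o(1)$. □

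3.2. *Interpolation.* On a short window, a quickly decaying exponential can be matched very accurately by slowly decaying ones with tiny coefficients.

LEMMA 3.2. *Let $\theta_0,\ldots,\theta_{D-1}\in[0,\frac18]$ satisfy $|\theta_I-\theta_J|\ge|I-J|/(2M)$. Let $\varphi(S)$ be a combination of functions $e^{-\nu S}$, $\nu\in[1,2]$, with nonnegative coefficients of sum at most 1. For each $\hat S\in[T,2T]$ there are numbers $r_J$ with $\sum_J|r_J|\le e^{-T/5}$ such that*

$$\Big|\varphi(S)-\sum_Jr_Je^{-\theta_JS}\Big|\le n^{-3}\qquad\text{whenever }|S-\hat S|\le T^{9/10}.$$

PROOF. It suffices to treat $\varphi(S)=e^{-\nu S}$. Put

$$L_J=\prod_{I\ne J}\frac{\nu-\theta_I}{\theta_J-\theta_I},\qquad r_J=L_Je^{-(\nu-\theta_J)\hat S}.$$

Then

$$\sum_J|L_J|\le\sum_J\frac{(4M)^{D-1}}{J!\,(D-1-J)!}=\frac{(8M)^{D-1}}{(D-1)!}\le\frac{(8M)^D}{D!}\le(64e)^{T/8}\le e^{0.65T}.$$

Since $(\nu-\theta_J)\hat S\ge7T/8$, the bound on the coefficients follows.

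Let $h=S-\hat S$, and interpolate the function $\theta\mapsto e^{-\theta h}$ at the nodes $\theta_J$. The Lagrange remainder formula at the point $\nu$ gives

$$\Big|e^{-\nu S}-\sum_Jr_Je^{-\theta_JS}\Big|=e^{-\nu\hat S}\Big|e^{-\nu h}-\sum_JL_Je^{-\theta_Jh}\Big|\le e^{-T+2|h|}\frac{(2|h|)^D}{D!}.$$

As $D\ge T/16$ and $T\ln T\sim500\ln n$, this is at most $(32e\,T^{-1/10})^{T/16}=n^{-25/8+o(1)}$. □

The last line is the source of the factor $\log\log n$ in our theorems: a wait of length $T$ buys an accuracy of $e^{-\Omega(T\log T)}$.

3.3. *Erasing one cell.* A *cell* is a pair of spins $(\xi_1,\xi_2)$. A *block* consists of $b$ cells, called its *targets*, and $2b$ further spins, called its *drivers*.

Fix an episode and a character $\chi\in\{\xi_1,\xi_2,\xi_1\xi_2\}$. We define a dynamics on the block that cancels the autocorrelation of $\chi$ in each target during this episode. The case $\chi=\xi_2$ follows from the case $\chi=\xi_1$ by exchanging the spins in every cell, so we treat only $\xi_1$ and $\xi_1\xi_2$.

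The drivers store *logical spins*. Each logical spin owns a first and a second group of $w$ drivers, all groups being disjoint, and its value is the product of these $2w$ drivers. Let $\sigma$ be the product of all drivers in second groups. The logical spins encode, in binary:

- two signs $\varepsilon$ and $\varepsilon'$;
- a number $u\in\{0,\ldots,M-1\}$;
- a *key* $(J,A,\rho)$, where $0\le J<D$, $A\subseteq[N]$, and $\rho$ is a string of $\lceil4\log_2n\rceil$ bits.

This takes $O(w\ln n)$ drivers, and the rest are unused.

Let $s=s(J,A,\rho)\in\{\pm1\}$ be a function of the key, to be chosen later. In the write phase put $\beta=\varepsilon\varepsilon'$ if $\chi=\xi_1$, and $\beta=\varepsilon'$ if $\chi=\xi_1\xi_2$. In the read phase define $\beta$ in the same way, with $s\varepsilon'$ in place of $\varepsilon'$. Define two more signs $\Phi$ and $\Lambda$ as follows.

- In the write and read phases, $\Phi=-1$ exactly when an odd number of targets are in state $(-\beta,-\varepsilon)$, and $\Lambda=1$.
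- In the wait phase, $\Phi$ is the product of $\xi_2$ over all targets if $u\ge J$, and $\Phi=1$ otherwise. Also $\Lambda=\varepsilon'$ if all alarms in $A$ are off, and $\Lambda=1$ otherwise.

The *checksum* of the block is

$$\big(\sigma\Phi,\ \Lambda,\ \text{the product of the drivers that encode the key}\big)\in\{\pm1\}^3.$$

The dynamics has a single rule: *a spin flips at rate $\frac12$ if the flip preserves the checksum, and at rate 0 otherwise.* These rates are symmetric.

The third coordinate of the checksum freezes the key. For any other logical spin, flipping a driver in its first group or in its second group has the same effect on $\Phi$, but only the latter changes $\sigma$. Hence exactly one of its two groups can flip without changing $\sigma\Phi$. Given the control, the logical spins and the targets therefore form a Markov chain of their own, with these flip rates:

| Spin | Write and read phases | Wait phase |
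|---|---|---|
| $\xi_1$ | $(1+\varepsilon\xi_2)/4$ | $1/2$ |
| $\xi_2$ | $(1+\beta\xi_1)/4$ | $\frac12\mathbf 1\{u<J\}$ |
| $\varepsilon$ and each bit of $u$ | $w/2$ | $w/2$ |
| $\varepsilon'$ | $w/2$ | $\frac w2\mathbf 1\{\text{some alarm in }A\text{ is on}\}$ |
| each bit of the key | 0 | 0 |

LEMMA 3.3. *The function $s$ can be chosen so that the following holds. Condition on the trajectory of the control during an episode of a good run, and let $K$ be the kernel of the block over that episode. Suppose that $|\psi|+|\psi'|<w$ and $\hat K(\psi,\psi')\ne0$. Then:*

(i) *$\psi$ and $\psi'$ involve the same drivers;*

(ii) *if they involve no drivers, they involve the same targets;*

(iii) *if they involve no drivers and exactly one target, then $\psi=\psi'$;*

(iv) *if, in the situation of* (iii), *$\psi$ is the character $\chi$ of that target, then $|\hat K(\psi,\psi')|\le n^{-2}$.*

PROOF. The dynamics commutes with flipping an unused driver, and with flipping two drivers in the same group. So the drivers involved in $\psi\psi'$ form a union of groups. This union is empty because $|\psi\psi'|<w$, which proves (i).

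By the table, the logical spins evolve without reference to the targets. Given their trajectories, the targets evolve independently under doubly stochastic kernels. This proves (ii).

The chain in the table commutes with flipping $\beta$ and every $\xi_1$ while keeping $\varepsilon$. It also commutes with flipping $\varepsilon$ and every $\xi_2$ while keeping $\beta$. Each operation flips a fixed set of logical and target spins, the same in all three phases. Together they distinguish the characters of one cell, which proves (iii).

For (iv), fix a target and a value of the key, and consider the orthonormal functions

$$f_0=\chi,\qquad f_1=\varepsilon\xi_2\chi,\qquad f_2=\varepsilon'\xi_2.$$

The function $f_2$ will carry the copy of $\chi$.

*Writing and reading.* By the table, the generator of the write phase preserves the span of $f_0,f_1,f_2$. It acts there as $-H$, where

$$H=\operatorname{diag}(0,w,w)+\frac12\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}\quad\text{or}\quad H=\operatorname{diag}(0,w,w)+\frac12\begin{pmatrix}2&1&1\\1&1&0\\1&0&1\end{pmatrix},$$

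according as $\chi=\xi_1$ or $\chi=\xi_1\xi_2$. The read phase acts in the same way in the basis $f_0,f_1,sf_2$.

In both cases the second summand is positive semidefinite. So $H$ has one eigenvalue $\lambda\in[0,1]$, and its other two eigenvalues are at least $w$. Let $(a_0,a_1,a_2)$ be a unit eigenvector for $\lambda$. The last two rows of the eigenvector equation give

$$a_2\ne0,\qquad|a_0|\le5w^2|a_2|.\tag{2}$$

Let $S_1,S,S_3$ be the lengths of the three sojourns, and let $W$ be the kernel of the wait phase. Since $W$ commutes with flipping any one of $\xi_1,\xi_2,\varepsilon,\varepsilon'$, we have $\langle f_i,Wf_j\rangle=0$ for $i\ne j$. Write $W_i=\langle f_i,Wf_i\rangle$. The factor $\varepsilon$ in $f_1$ gives $|W_1|\le e^{-wT}$. The kernel of the write phase is self-adjoint, so

$$\hat K(\chi,\chi)=e^{-\lambda(S_1+S_3)}a_0^2\;\mathbf E\big[a_0^2W_0+s\,a_2^2W_2\big]+O(e^{-wT}),\tag{3}$$

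where the expectation is over a uniform key.

*Waiting.* The autocorrelation of $\xi_2$ over the wait is

$$\gamma_J(S)=\mathbf E\exp\Big(-\int_0^S\mathbf 1\{u_t<J\}\,dt\Big)=\big\langle1,e^{-S(H_u+\mathbf 1\{u<J\})}1\big\rangle.$$

Here $-H_u$ is the generator of $u$, and the nonzero eigenvalues of $H_u$ are at least $w$. The operator $H_u+\mathbf 1\{u<J\}$ has least eigenvalue $\theta_J\in[0,J/M]$, and its other eigenvalues are at least $w$.

Take a unit eigenfunction for $\theta_J$, and let $z$ be the norm of its component orthogonal to the constants. Evaluating the quadratic form gives $wz^2\le\theta_J$ and

$$\theta_J\ge wz^2+(1-z^2)\frac JM-2z\ge\frac JM-\frac1{w-1}.$$

Since $w-1\ge2M$, the $\theta_J$ satisfy the hypotheses of Lemma 3.2. Moreover,

$$\gamma_J(S)=p_Je^{-\theta_JS}+O(e^{-wT}),\qquad p_J=1-z^2\in[\tfrac12,1].$$

Now $W_0$ equals $e^{-S}$ if $\chi=\xi_1$, and $e^{-S}\gamma_J(S)$ if $\chi=\xi_1\xi_2$. In both cases $\mathbf EW_0=\varphi(S)+O(e^{-wT})$ for a fixed function $\varphi$ of the form in Lemma 3.2.

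Next, $W_2=\gamma_J(S)e^{-w\ell}$, where $\ell$ is the time during which some alarm in $A$ is on. If $A\subseteq Y$ then $\ell=0$, and otherwise $\ell\ge1$ by (G2). Hence

$$W_2=p_Je^{-\theta_JS}\,\mathbf 1\{A\subseteq Y\}+O(e^{-w}).\tag{4}$$

*Choosing the sign.* For each $Y\subseteq[N]$, let $r_J(Y)$ be the coefficients that Lemma 3.2 gives for $\varphi$ and $\hat S(Y)$. By Möbius inversion,

$$r_J(Y)=\sum_{A\subseteq Y}\tilde r_J(A),\qquad|\tilde r_J(A)|\le2^Ne^{-T/5}.$$

Put

$$\bar s(J,A)=-\frac{a_0^2}{a_2^2}\,\frac{2^ND}{p_J}\,\tilde r_J(A).$$

By (2), $|\bar s(J,A)|\le50w^44^NDe^{-T/5}\le1$. We may therefore choose $s(J,A,\rho)$ so that its average over $\rho$ is within $2n^{-4}$ of $\bar s(J,A)$. This choice does not depend on the trajectory of the control.

By (4), the expectation in (3) now equals

$$a_0^2\Big(\varphi(S)-\sum_Jr_J(Y)e^{-\theta_JS}\Big)+O(n^{-4}).$$

This is $O(n^{-3})$ by (G1) and Lemma 3.2, which proves (iv). □

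**4. Main result.** Lemma 3.3 cancels a character only when it meets some block in a single target. We now arrange the blocks so that every character of low degree is cancelled in this way. Characters of higher degree decay quickly enough during the free phases.

4.1. *Proof for the uniform distribution.* Let $g=\lceil\ln\ln n\rceil$. By the theorem of Erdős and Sachs [7], there is a $2b$-regular graph of girth at least $g$ with at most $4(2b)^g$ vertices. Let $\mathcal G$ be its bipartite double cover, which also has girth at least $g$, and call its two sides *left* and *right*. Split $\mathcal G$ into $2b$ perfect matchings, and color $b$ of them red and $b$ blue.

Place a cell on each edge of $\mathcal G$. This uses $n_0=\exp(O((\ln\ln n)^2))=e^{o(T)}$ spins. The *bulk* is a set of at most $n$ spins, divided into copies of this arrangement and fewer than $n_0$ spare spins.

Group the twelve episodes into four consecutive *stages*, each containing one episode for each of the three characters $\chi$. Every stage has an active side and a target color:

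| Stage | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Active side | right | left | right | left |
| Target color | blue | red | red | blue |

Each vertex on the active side defines a block. Its $b$ edges of the target color are the targets, and the spins on its other $b$ edges are the drivers.

For a control state $\zeta$ in an episode, let $F_\zeta(x)\in\{\pm1\}^3$ be the coordinatewise product of the checksums of all blocks in the bulk configuration $x$. In free phases let $F_\zeta$ be constant. A bulk spin flips at rate $\frac12$ if the flip preserves $F_\zeta$, and at rate 0 otherwise. A flip affects at most one block, so given the control, the blocks evolve independently as in Section 3.3.

LEMMA 4.1. *Condition on any trajectory of the control that contains a good run. From the end of that run onward, the law of the bulk is within $o(1)$ of uniform, uniformly in the trajectory and the initial configuration.*

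PROOF. Let $P$ be the kernel of one copy of $\mathcal G$ over the run, and let $K_i$ be its kernel over episode $i$. Every episode is preceded and followed by a free sojourn of length at least $T$. By (1),

$$|2^{n_0}P(x,y)-1|\le\sum_{\psi_0,\ldots,\psi_{12}}e^{-T\sum_i|\psi_i|}\prod_{i=1}^{12}|\hat K_i(\psi_{i-1},\psi_i)|,\tag{5}$$

where the sum is over nonconstant characters.

We claim that the product in (5) is at most $n^{-2}$ whenever $\sum_i|\psi_i|<g$. Suppose not. Then the factor contributed by each block in each episode exceeds $n^{-2}$ in absolute value.

Let $E_k$ be the set of edges whose cells are involved in $\psi_{3k}$. Since $g<w$, Lemma 3.3 gives two facts about stage $k$:

- The sets $E_{k-1}$ and $E_k$ contain the same edges of the nontarget color.
- At an active vertex that meets none of those edges, $E_{k-1}$ and $E_k$ contain the same edges, and their number is not 1.

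For the last assertion, note that a lone edge would carry the same character through all three episodes by (iii), and one of these episodes would contribute a factor of at most $n^{-2}$ by (iv).

Consequently, an edge of the target color in $E_{k-1}$ or $E_k$ meets another edge of the same set at its active endpoint. If it belongs to only one of the two sets, then it meets there one of their common edges of the nontarget color.

The sets $E_1,E_2,E_3$ have the same set $B$ of blue edges. Let $U$ consist of $E_2$ together with those red edges of $E_1\cup E_3$ that meet $B$ at both endpoints. We check that every edge of $U$ meets another edge of $U$ at each endpoint.

- For a red edge of $E_2$, this follows from stages 2 and 3.
- For the other red edges of $U$, it holds by definition.
- Let $e\in B$. By stage 1, $e$ meets another edge $e'\in E_1$ at its right endpoint. If $e'\notin E_2$, then $e'$ is red, and by stage 2 it meets $B$ at its left endpoint too. In either case $e'\in U$. The left endpoint of $e$ is treated in the same way, using stages 4 and 3.

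Since $U$ is nonempty, it contains a cycle. But $|U|<g$, contradicting the girth of $\mathcal G$. This proves the claim.

At most $(13n_0)^j$ sequences have total degree $j$, and $13n_0e^{-T}\le e^{-T/2}$. So the right side of (5) is at most

$$n^{-2}\sum_{j\ge1}e^{-jT/2}+\sum_{j\ge g}e^{-jT/2}\le2n^{-2}.$$

There are at most $n$ copies, and they are conditionally independent. The spare spins always flip freely, so they are within $n_0e^{-T}=o(1)$ of uniform. This proves the lemma at the end of the run. The later evolution preserves the uniform distribution and so cannot increase the distance. □

Lemmas 3.1 and 4.1 show that, from any state, the joint law of the control and the bulk at time $CT$ is within $1/20$ of uniform. Repeating the experiment every $CT$ time units, we obtain:

$$\text{every set of uniform measure at least }\tfrac1{10}\text{ is hit in expected time at most }20CT.\tag{6}$$

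PROOF OF THEOREM 1.1. Store the phase in six spins using a cyclic Gray code, store the alarms in $N$ spins, and let the remaining spins form the bulk. Every transition flips one spin, at a rate of at most $\frac12$ that does not depend on that spin. The chain is irreducible because all bulk flips are allowed in free phases.

The rate of a bulk spin depends only on the control and on the blocks at the two ends of its edge, which gives the degree bounds. By (6) and Proposition 2.1, the discrete-time chain has mixing time $O(nT)$. □

4.2. *Proof for the Gibbs sampler.* We first realize the dynamics as a Gibbs sampler with hard constraints, by storing the value of $F_\zeta$. We then remove the constraints. The encoding of the control adapts the vertex and edge states of [8], Section 5.1.

Let $\mathcal Z$ be the state space of the control. Let $\mathcal E$ be the set of pairs $e=\{\zeta,\zeta'\}$ between which it jumps, and let $q_e$ be the jump rate. For $e\in\mathcal E$ put $F_e(x)=(\prod_vx_v,1,1)$, where the product is over all bulk spins. Every bulk flip changes $F_e$.

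Introduce a *token site* $(a,f)$ for each $a\in\mathcal Z\cup\mathcal E$ and $f\in\{\pm1\}^3$. There are $h=e^{O(N)}=n^{o(1)}$ token sites, and the other $n-h$ sites form the bulk.

A *position* is a set of the form $\{\zeta\}$, $\{e\}$, or $\{\zeta,e\}$ with $\zeta\in e$. A configuration with bulk $x$ is *valid, with position $p$*, if the token sites with spin $+1$ are exactly the sites $(a,F_a(x))$ with $a\in p$. Give it weight 1 if $p=\{\zeta\}$, and weight

$$\omega_e=\frac{6q_e}{1-2q_e}$$

if $e\in p$. Let $\pi_0$ be the resulting distribution on valid configurations. Its marginal on the bulk is uniform.

Consider the continuous-time Gibbs sampler for $\pi_0$. In position $\{\zeta\}$, a bulk spin flips at rate $\frac12$ exactly when the flip preserves $F_\zeta$. In every other position the bulk is frozen. Whatever the state of the bulk, the position moves along the paths

$$\{\zeta\}\leftrightarrow\{\zeta,e\}\leftrightarrow\{e\}\leftrightarrow\{\zeta',e\}\leftrightarrow\{\zeta'\},$$

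and each step is made by flipping exactly one token site.

The conductances (weight times rate) along such a path are $\omega_e/(1+\omega_e)$, $\omega_e/2$, $\omega_e/2$ and $\omega_e/(1+\omega_e)$. In series they give $\omega_e/(6+2\omega_e)=q_e$. Therefore the sampler, watched only while it is in positions of the form $\{\zeta\}$, is precisely the chain of Section 4.1.

For every $\zeta$ we have $\sum_{e\ni\zeta}\omega_e=O(NT^{-1/2})=o(1)$. So the other positions have total mass $o(1)$ under $\pi_0$. Excursions into them begin at rate $o(1)$ and have mean length $O(1)$. By (6), every set of $\pi_0$-measure at least $\frac14$ is hit in expected time $O(T)$.

In discrete time, at most two sites have flip probability above $\frac12$, namely the token sites with spin $+1$. At least two token sites have flip probability 0. The holding probability is thus at least $\frac12$, and Proposition 2.1 gives mixing time $O(nT)$.

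It remains to remove the constraints. Let $d(X)\le h$ be the Hamming distance from $X\in\{\pm1\}^n$ to the set of valid configurations. For $\eta>0$, let $\pi_\eta(X)$ be proportional to $\pi_0(X)$ if $X$ is valid and to $\eta^{d(X)}$ otherwise.

Fix $n$ and let $\eta\to0$. Then $\pi_\eta\to\pi_0$, and the Gibbs sampler for $\pi_\eta$ converges to a kernel $P_*$. On valid configurations $P_*$ is the sampler for $\pi_0$. Elsewhere it never increases $d$, and it accepts every flip that decreases $d$. There are at least $d(X)$ such flips at $X$, so $P_*$ reaches a valid configuration within an expected $n(1+\ln h)=o(nT)$ steps.

Hence there is $t=O(nT)$ such that $\|P_*^t(X,\cdot)-\pi_0\|\le1/10$ for every $X$. By continuity, for small enough $\eta>0$ the Gibbs sampler for $\pi_\eta$ has mixing time at most $t$, and $\|\pi_\eta-\pi_0\|\le1/n$. This proves Theorem 1.2. □

**5. Relative entropy and remaining questions.** In our examples, atypical trajectories of the control preserve a great deal of information. Total variation charges only for their probability, whereas relative entropy also charges for the amount preserved. We now show that this rules out any similar acceleration in relative entropy.

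5.1. *Lower bounds.* Consider any discrete-time Glauber dynamics whose state space has Hamming diameter $d\ge1$. Some site has a feasible spin value of stationary probability at most $\frac12$. Starting from that value, the site keeps it for $t$ steps with probability at least $1-t/n$. Thus

$$\tau_{\rm ent}\ge\tau_{\rm mix}\ge3n/10.\tag{9}$$

In particular, we may assume that $n$ is large.

Let $x^*_v$ be a most likely spin at $v$ under $\pi$, and let $m=\sum_v\pi(X_v\ne x_v^*)$.

LEMMA 5.1. *With $L=\tau_{\rm ent}/n$, we have $m\le41Le^{16L}$.*

PROOF. Put $t=\tau_{\rm ent}$. As in [5], we begin by extracting a Poincaré inequality from fast mixing. Every eigenvalue $\lambda\ne1$ of $P$ satisfies $|\lambda|^t\le1/e$, so the spectral gap is at least $1/(2t)$. Hence

$$\operatorname{Var}_\pi f\le2t\sum_{x,y}\pi(x)P(x,y)\,(f(x)-f(y))_+^2.$$

We deduce exponential integrability by the standard argument of [1]. Suppose that $f$ has mean zero and changes by at most $a_v$ when the spin at $v$ changes. Put $R^2=\sum_va_v^2$. For $0<\theta\le1/(R\sqrt L)$, the inequality applied to $e^{\theta f/2}$ gives

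$$\mathbf E_\pi e^{\theta f}\le(1-\theta^2LR^2/2)^{-1}\big(\mathbf E_\pi e^{\theta f/2}\big)^2.$$

Iterating from $\theta=1/(R\sqrt L)$ yields $\ln\mathbf E_\pi e^{\theta f}\le\sum_{k\ge0}2^k4^{-k}=2$. By the variational formula for relative entropy, every distribution $\nu$ of relative entropy at most 1 satisfies

$$\mathbf E_\nu f\le3R\sqrt L.\tag{10}$$

For each $v$, choose a set of spin values whose indicator at $v$ has variance at least $\frac29\pi(X_v\ne x_v^*)$. If $x_v^*$ has probability at least $\frac13$, take $\{x_v^*\}$. Otherwise take a set of probability in $[\frac13,\frac23]$. Let $f_v$ be the centered indicator, and put $\Sigma^2=\sum_v\operatorname{Var}_\pi f_v\ge2m/9$.

Apply (10) with $\nu=P^{2t}(x,\cdot)$, $f=\sum_vf_v(x)f_v$ and $a_v=|f_v(x)|$. Averaging over $x\sim\pi$ gives

$$\sum_v\langle f_v,P^{2t}f_v\rangle_\pi\le3\Sigma\sqrt L.$$

The update at $v$ is a contraction on $L^2(\pi)$, and updates at other sites fix $f_v$. So $\langle f_v,Pf_v\rangle_\pi\ge(1-2/n)\operatorname{Var}_\pi f_v$. By Jensen's inequality for the spectral measure, the sum above is at least $(1-2/n)^{2t}\Sigma^2\ge e^{-8L}\Sigma^2$. Thus $\Sigma^2\le9Le^{16L}$, and the lemma follows. □

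The next lemma concerns total variation. Its second part sharpens the argument for frozen regions in [8], Lemmas 3.4 and 4.2.

LEMMA 5.2. (a) *We have $d\le80(m+1)e^{2\tau_{\rm mix}/n}$.*

(b) *If the dynamics is nonredundant, the maximum degree is at most $\Delta$, where $\Delta\ge2$, and $d\le n^{1/4}$, then $\tau_{\rm mix}=\Omega(n\ln n/\ln\Delta)$ with an absolute constant.*

PROOF. (a) Start from a configuration that differs from $x^*$ at $k$ sites. The number of these sites not selected in $\tau_{\rm mix}$ steps has mean $\mu\ge ke^{-2\tau_{\rm mix}/n}$. By negative correlation, its variance is at most $\mu$.

If $\mu\ge40(m+1)$, then with probability at least $0.9$ the chain is still at distance at least $20(m+1)$ from $x^*$. This event has stationary probability at most $0.05$, a contradiction. So $k\le40(m+1)e^{2\tau_{\rm mix}/n}$, and (a) follows by the triangle inequality.

(b) Let $r=\lfloor\ln n/(2\ln\Delta)\rfloor-2$. By (9) we may assume $r\ge1$. Each ball $B_r(v)$ has at most $\Delta^{r+1}\le\sqrt n/\Delta$ sites.

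Fix $y\in\Omega$, and call a site *mobile* if an update can change its spin in $y$. Pairwise nonadjacent mobile sites can be changed one after another, so there are at most $d(\Delta+1)$ mobile sites. At most $2n^{3/4}$ of the balls $B_r(v)$ therefore contain one. Also,

$$\sum_v\pi\big(X\ne y\text{ somewhere on }B_r(v)\big)\le d\Delta^{r+1}\le n^{3/4}.$$

So there is a site $v$ such that $B_r(v)$ contains no mobile site and $\pi(X=y\text{ on }B_r(v))\ge0.9$.

Start from a configuration that differs from $y$ at $v$. Let $\delta_t$ be the distance from $v$ to the nearest site at which $X_t$ differs from $y$, truncated at $r+1$. It can increase only if there is a unique nearest such site $u\in B_r(v)$ and this site is selected and reset to $y_u$. That has probability at most $1/n$.

After such a move, some neighbor of $u$ still differs from $y$. Otherwise reversibility and locality would make $u$ mobile. Thus $\delta_t$ increases by at most 1, and $\mathbf E\delta_t\le t/n$. At time $\tau_{\rm mix}$, the event $\delta_t=r+1$ has probability at least $0.9-1/(2e)>0.7$. Hence $\tau_{\rm mix}\ge0.7n(r+1)$. □

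PROOF OF THEOREM 1.3. Lemma 5.1, Lemma 5.2(a) and (9) give $d\le\exp(C'\tau_{\rm ent}/n)$ for an absolute constant $C'$. This is (a). For (b), use (a) if $d>n^{1/4}$ and Lemma 5.2(b) otherwise. □

REMARK 5.3. Part (b) is sharp whenever $\ln\Delta\le\ln n/\ln\ln n$. In the tree dynamics of [8], Theorem 5.2, the level is a birth-and-death chain on $O(\ln n/\ln\Delta)$ states. It moves with probability $1/n$ and has a constant bias toward the root. Coupling the levels until they reach the root gives total variation distance at most $e^{-k}$ after $O(n(k+\ln n/\ln\Delta))$ steps.

Relative entropy is at most $1+\ln(1/\pi_{\min})$ times total variation, and here $\pi_{\min}\ge n^{-O(1)}$. Thus $\tau_{\rm ent}=O(n\ln n/\ln\Delta+n\ln\ln n)$.

5.2. *What remains open.* We do not know whether $\log\log n$ is the largest possible gain in Theorems 1.1 and 1.2. Our constants are very large, and the constructions are not proposed as practical algorithms.

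Both constructions use a few sites of very high degree, so they do not determine the dependence on $\Delta$ for total variation. Lemma 5.2 gives the order $n\log n/\log\Delta$ when $m\le n^{1/8}$, but the general case is open.

Finally, the distribution in Theorem 1.2 has many-body interactions, so it does not refute the conjecture of [5] for the Potts model and colorings. It does show that a proof must use more than the heat-bath rule and the presence of $n$ fluctuating spins.
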